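\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\me}{\mathrm e}
\newcommand{\mi}{\mathrm i}
\newcommand{\ve}{\mathbf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}

\begin{document}

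\title[Quasi-periodic ground states in higher dimensions]{Quasi-periodic ground states of non-self-adjoint lattice operators in higher dimensions and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite range operators on $\Z^d$, $d\ge2$, with positive hopping, a drift $g$, and analytic quasi-periodic coefficients depending on one phase. For almost every frequency, and with no smallness assumption, we prove that an analytic quasi-periodic ground state exists for every $g$ at which the ground state energy exceeds its minimum. For the Hatano--Nelson operator with $g\ne0$ this condition is also necessary. In the self-adjoint case, the ground state exists if and only if the density of states gives mass $o(\sqrt\epsilon)$ to the top $\epsilon$ of the spectrum. As applications, the effective Hamiltonian is strictly convex outside its flat piece, and the parabolic equation with large lower order terms can be averaged at arbitrary coupling.
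\end{abstract}

\maketitle

\section{Introduction and Main result}

An irreducible difference operator with nonnegative off-diagonal coefficients has a principal eigenvalue and a positive eigenfunction when the domain is finite or the coefficients are periodic. This is the Perron--Frobenius theorem, and the eigenfunction is the starting point for homogenization and for the construction of travelling fronts. With quasi-periodic coefficients the theorem no longer applies, and the eigenfunction may fail to exist (see \cite{Rossi} for a recent account). We determine when it exists for the operators
\begin{equation}\label{op}
(\cL_{g,\theta}u)(m)=\sum_{n\in S}\me^{g\cdot n}a_n(\theta+m\cdot\omega)\,u(m+n),\qquad m\in\Z^d,\quad d\ge2 .
\end{equation}
Here $\theta\in\T=\R/\Z$ and $g,\omega\in\R^d$. The finite set $S\subset\Z^d$ contains $0$ and the unit vectors $\pm\ve_i$. The functions $a_n:\T\to\R$ are real analytic, and $a_n>0$ for $n\ne0$. These assumptions are in force throughout. The basic example is the quasi-periodic Hatano--Nelson operator \cite{HN}
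\begin{equation}\label{HN}
(\cL_{g,\theta}u)(m)=\sum_{i=1}^d\big(\me^{g_i}u(m+\ve_i)+\me^{-g_i}u(m-\ve_i)\big)+V(\theta+m\cdot\omega)u(m).
\end{equation}

The spectrum of $\cL_{g,\theta}$ in $\ell^2(\Z^d)$ has a real rightmost point $E(g)$, which does not depend on $\theta$. The function $E$ is convex and tends to $+\infty$ at infinity. It is the effective Hamiltonian, and the compact convex set
\[
K=\{g\in\R^d: E(g)=\min E\}
\]
is its \emph{flat piece}, which may be a single point.

\begin{Definition}
A quasi-periodic ground state of $\cL_g$ is a solution of $\cL_{g,\theta}p=E(g)p$ of the form $p(m)=P(\theta+m\cdot\omega)$, with $P\in C(\T)$ and $P>0$. It is analytic if $P$ is. The energy $E(g)$ is simple if every almost periodic solution is a multiple of $p$.
\end{Definition}

Kozlov \cite{Kozlov} constructed quasi-periodic ground states of elliptic operators in any dimension by a KAM scheme. His lower order terms must be small, depending on the frequency. A perturbative result for almost periodic operators on $\Z$ is in \cite{LWZZ}. Liang, Wang and Zhou \cite{LWZ} then found that a drift helps. For $d=1$ and $g\ne0$ they obtained a ground state for perturbations of size at most $C\me^{-12|g|}g^6$, uniformly in the frequency. They note that their method is confined to one dimension, and that some restriction on the potential is unavoidable. Without smallness, the general theory gives less: approximate correctors in almost periodic media \cite{LS}, and sublinear correctors for certain slopes in ergodic media \cite{CS}. For $d\ge2$, all constructions of ground states or extended states that we know for a general potential are perturbative \cite{Kozlov,Bourgain}.

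There is a reason for this gap. For $d=1$, an energy above the self-adjoint spectrum makes the transfer matrices uniformly hyperbolic. The decaying solution then has a quasi-periodic logarithmic derivative (cf.\ \cite{NR}), and only a scalar cohomological equation remains. For $d\ge2$ there is no such cocycle, and the potential could still localize the ground state across the direction of the drift. We show that this never happens.

Let $\cD$ be the set of $\omega\in\R^d$ such that $1,\omega_1,\dots,\omega_d$ are rationally independent and, for some $\gamma>0$ and $0<\tau<3/5$,
\begin{equation}\label{DC}
\max_{1\le i\le d}\operatorname{dist}(k\omega_i,\Z)\ge\gamma|k|^{-\tau}\qquad\text{for all }k\in\Z\setminus\{0\}.
\end{equation}
Since $1/d<3/5$, the set $\cD$ has full measure. By Schmidt's theorem \cite{Schmidt} it contains every algebraic vector with the independence property, such as $(\sqrt2,\sqrt3)$.

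\begin{Theorem}\label{Main1}
Let $\omega\in\cD$. For every $g\notin K$, both $\cL_g$ and its adjoint have an analytic quasi-periodic ground state, and $E(g)$ is simple.
\end{Theorem}

Nothing is assumed about the size of the coefficients. In \eqref{HN}, the potential may be arbitrarily large and $g$ may be arbitrarily close to $K$. The function $\chi=\log P$ solves $\sum_n a_n(\theta)\me^{g\cdot n+\chi(\theta+n\cdot\omega)-\chi(\theta)}=E(g)$. So the lattice viscous Hamilton--Jacobi equation has an exact bounded corrector at every slope outside the flat piece.

When the operator without drift is self-adjoint, the condition $g\notin K$ is sharp, and we can also decide the case $g=0$. Let $\cN(\epsilon)$ be the mass that the density of states of $\cL_{0,\theta}$ gives to $[E(0)-\epsilon,E(0)]$. We call a sequence $p$ \emph{uniformly positive} if $0<\inf p\le\sup p<\infty$.

\begin{Theorem}\label{Main2}
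Let $\omega\in\cD$, and let $\cL_{0,\theta}$ be self-adjoint, as in \eqref{HN}. For every $g\in\R^d$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\cL_g$ has an analytic quasi-periodic ground state;
\item[(ii)] for some $\theta$ and $E'$, the equation $\cL_{g,\theta}p=E'p$ has a uniformly positive solution;
\item[(iii)] either $E(g)>E(0)$, or $g=0$ and $\cN(\epsilon)=o(\sqrt\epsilon)$ as $\epsilon\to0$.
\end{enumerate}
If these hold at $g=0$, then $\cN(\epsilon)\asymp\epsilon^{d/2}$.
\end{Theorem}

Thus a nonzero drift produces a ground state exactly when it moves the top of the spectrum. Without drift there is a gap in the possible behaviour at the spectral edge: no power law $\cN(\epsilon)\asymp\epsilon^{\beta}$ with $\beta>1/2$ can occur except $\beta=d/2$.

Both theorems come from one criterion. For $\lambda>E(g)$ consider the averaged Green function
\[
G(\lambda)=\int_\T\big\langle(\lambda-\cL_{g,\theta})^{-1}\delta_0,\delta_0\big\rangle\,d\theta .
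\]

\begin{Theorem}\label{Main3}
Let $\omega\in\cD$ and $g\in\R^d$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cL_g$ and $\cL_g^*$ have analytic quasi-periodic ground states;
\item[(b)] for some $\theta$, both $\cL_{g,\theta}$ and $\cL_{g,\theta}^*$ have uniformly positive eigenfunctions;
\item[(c)] $G(E(g)+\epsilon)=o(\epsilon^{-1/2})$ as $\epsilon\downarrow0$.
\end{enumerate}
In this case $E(g)$ is simple.
\end{Theorem}

We also get explicit conditions that do not depend on the frequency.

\begin{Corollary}\label{explicit}
Let $\omega\in\cD$. The operator \eqref{HN} has an analytic quasi-periodic ground state in each of the following cases:
\begin{enumerate}
\item $\max V-\min V<2\sum_{i}(\cosh g_i-1)$;
\item $g$ is arbitrary, and $V$ is holomorphic with $|V|\le\epsilon_0$ on $\{|\Im\theta|<h\}$, where $\epsilon_0>0$ depends only on $d$ and $h$.
\end{enumerate}
\end{Corollary}

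\begin{Remark}
Theorem \ref{Main1} fails with two phases. In \eqref{HN} take $d=2$, the potential $V_1(\theta_1+m_1\omega_1)+4\cos2\pi(\theta_2+m_2\omega_2)$, and $g=(g_1,0)$ with $g_1$ large, so that $g\notin K$. Suppose there were a ground state $P\in C(\T^2)$. Integrating it in $\theta_1$ against a positive eigenmeasure of the first factor gives a positive quasi-periodic solution of the almost Mathieu equation at coupling $2$. This contradicts the positivity of the Lyapunov exponent \cite{Herman}. On the other hand, the exponent $3/5$ in \eqref{DC} comes from our proof, and we do not know whether every Diophantine exponent is allowed.
\end{Remark}

The proof takes place in Fourier space, which is one-dimensional. Three of its tools are borrowed. Complexifying the phase is the idea of Avila's global theory \cite{Avila} (see \cite{GJYZ} for its dual form). Cramer's rule is used as in non-perturbative localization \cite{Jito,BG,BJ}. The relation between zeros and the length of a curve is taken from integral geometry, as in \cite{EK}.

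What replaces the usual large deviation estimates is positivity, which enters twice. First, a complex shift of size $y$ increases the modulus of a positive coefficient only by $O(y^2)$, while it changes the minors in Cramer's rule at a rate $y$. Secondly, positivity forces every approximate solution to be nearly proportional to a fixed positive function along long pieces of orbit. A trigonometric polynomial has few zeros, so there are few independent approximate solutions. This bounds the denominators from below and excludes double resonances.

\subsection{Applications}

\subsubsection{Strict convexity of the effective Hamiltonian}

\begin{Theorem}\label{App1}
Let $\omega\in\cD$, and let $g$ satisfy the conditions of Theorem \ref{Main3}. There are $v\in\R^d$ and a positive definite matrix $A$ such that
\[
E(g+\xi)=E(g)+v\cdot\xi+\tfrac12\,\xi\cdot A\xi+O(|\xi|^3).
\]
In particular $E$ is differentiable and strictly convex outside $K$. If the conditions hold at a point of $K$, then $K$ is that single point.
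\end{Theorem}

\subsubsection{Averaging with large lower order terms}

Kozlov \cite{Kozlov} and Liang, Wang and Zhou \cite{LWZ} used ground states to average singularly perturbed parabolic equations. This can now be done on $\Z^d$ for every $g\notin K$.

\begin{Theorem}\label{App2}
In the setting of Theorem \ref{App1}, let $p$ be the ground state, and let $\varphi\in C^4(\R^d)$ be bounded together with its derivatives. Let $u_\epsilon$ and $u_0$ be the bounded solutions of
\[
\partial_tu_\epsilon=\epsilon^{-2}\cL_{g,\theta}u_\epsilon,\quad u_\epsilon(0,m)=\varphi(\epsilon m);\qquad
\partial_tu_0=\tfrac12\tr(AD^2u_0),\quad u_0(0,\cdot)=\varphi .
\]
There is $c_0>0$ such that, for $0<t\le t_0$ and $0<\epsilon\le 1$,
\[
\sup_{m\in\Z^d}\Big|\me^{-E(g)t/\epsilon^2}\,\frac{u_\epsilon(t,m)}{p(m)}-c_0\,u_0\Big(t,\epsilon m+\frac{vt}{\epsilon}\Big)\Big|\le \frac{C(t_0,\varphi)\,\epsilon}{\sqrt t}.
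\]
\end{Theorem}

\subsection{Structure of the paper}
Section \ref{sec2} collects the facts on supersolutions and determinants that we need. Section \ref{sec3} is the main part: it constructs the eigenfunction under a condition on $G$ at a single scale (Proposition \ref{criterion}). Section \ref{sec4} deduces Theorems \ref{Main1}--\ref{Main3} and Corollary \ref{explicit}, and Section \ref{sec5} proves the applications. An arithmetic lemma is proved in the appendix.

\section{Preliminaries}\label{sec2}

\subsection{The operator on the circle}

Adding a constant to $a_0$ only translates the spectrum, so we assume $a_0>0$. When $g$ is fixed we absorb $\me^{g\cdot n}$ into $a_n$ and write $\cL_\theta$ and $E$. Put
\[
T^nf=f(\cdot+n\cdot\omega),\qquad H=\sum_{n\in S}a_nT^n,\qquad H^*=\sum_{n\in S}T^{-n}a_n .
\]
The operator $\cL_\theta$ sends $f(\theta+m\cdot\omega)$ to $(Hf)(\theta+m\cdot\omega)$, and $\cL_\theta^*$ is related to $H^*$ in the same way. Note that $H^*$ has the same form as $H$.

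Write $H^j=\sum_nh_{j,n}T^n$. There are $O(j^d)$ terms, all nonnegative. Hence the norms of $H^j$ and $H^{*j}$ on $C(\T)$ and $L^2(\T)$, and the norm of $\cL_\theta^j$ on $\ell^2(\Z^d)$, all lie between $\max_n\|h_{j,n}\|_\infty$ and $Cj^d$ times this number. So these operators have the same spectral radius. A positive operator has its spectral radius in its spectrum, so this radius is $E$. For positive $f\in C(\T)$ we get
\begin{equation}\label{CW}
\min(Hf/f)\le E\le\max(Hf/f).
\end{equation}
Similarly, since orbits are dense, a uniformly positive solution of $\cL_\theta p=E'p$ can exist only if $E'=E$.

A change of drift by $g$ multiplies $h_{j,n}$ by $\me^{g\cdot n}$. Hence $\log E(g)$ is convex, and $E(g)\to\infty$ by \eqref{CW}. It also follows that
\begin{equation}\label{Gseries}
G(\lambda)=\sum_{j\ge0}\lambda^{-j-1}\int_\T h_{j,0}
\end{equation}
does not depend on $g$, so \emph{the series converges for every $\lambda>\min E$}.

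The condition \eqref{DC} is used in Section \ref{sec3} only through the next lemma.

\begin{Lemma}\label{cover}
Let $\omega\in\cD$. For every $\theta\in\T$ and every arc $J$ of length $\ell\le1$, there is $n\in\Z^d$ with $|n|\le C\ell^{-3/5}$ and $\theta+n\cdot\omega\in J$.
\end{Lemma}

\subsection{Harnack inequality and energy identity}

We call positive continuous functions $(\phi,\psi)$ a \emph{$\lambda$-pair} for $H$ if $H\phi\le\lambda\phi$ and $H^*\psi\le\lambda\psi$. For $\lambda>E$, the functions $(\lambda-H)^{-1}1$ and $(\lambda-H^*)^{-1}1$ form such a pair. Since $a_{\pm\ve_i}T^{\pm\ve_i}\phi\le\lambda\phi$, we have the Harnack inequality
\begin{equation}\label{Harnack}
\me^{-C|n|}\le T^n\phi/\phi\le\me^{C|n|},\qquad \me^{-C|n|}\le T^n\psi/\psi\le\me^{C|n|}.
\end{equation}
Here $C$ depends only on an upper bound for $\lambda$ and a lower bound for the $a_{\pm\ve_i}$. To a pair we associate the weight $w=\psi/\phi$ and the norm $\|\cdot\|_w$ of $L^2(w\,d\theta)$.

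\begin{Lemma}\label{energy}
For a $\lambda$-pair, $\|H\|_w\le\lambda$. For $f=\phi F$,
\begin{equation}\label{identity}
2\Re\langle(\lambda-H)f,f\rangle_w=\int\big(\psi(\lambda-H)\phi+\phi(\lambda-H^*)\psi\big)|F|^2+\sum_{n\in S}\int a_n\psi\,(T^n\phi)\,|T^nF-F|^2 .
\end{equation}
The last sum is at least $c\sum_i\int|T^{\ve_i}F-F|^2\phi\psi$.
\end{Lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $|Hf|^2\le (H\phi)\,H(|f|^2/\phi)\le\lambda\phi\,H(|f|^2/\phi)$. Integrating against $w$ gives the norm bound. The identity follows from $2\Re(\bar F\,T^nF)=|F|^2+|T^nF|^2-|T^nF-F|^2$. The last claim follows from \eqref{Harnack}.
\end{proof}

The same identity holds on $\Z^d$, with sums in place of integrals, for positive sequences $\phi,\psi$ and finitely supported $F$.

\subsection{Determinants and volumes}

Let $e_k(\theta)=\me^{2\pi\mi k\theta}$. For an interval $I\subset\Z$, let $\cF_I$ be the span of $\{e_k\}_{k\in I}$ and $\Pi_I$ the orthogonal projection onto it. Let $\mathcal A$ be the $C^*$-algebra on $L^2(\T)$ generated by the $T^n$ and the continuous functions. By rational independence, the limit
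\[
\cT(X)=\lim_{|I|\to\infty}|I|^{-1}\tr(\Pi_IX\Pi_I),\qquad \cT\Big(\sum b_nT^n\Big)=\int b_0,
\]
exists for $X\in\mathcal A$, uniformly in the position of $I$. The commutator $[\Pi_I,X]$ has Hilbert--Schmidt norm $o(|I|^{1/2})$. Both facts are clear for $X=e_kT^n$ and extend by density. So $\cT$ is a tracial state. Approximating the logarithm by polynomials gives the Szeg\H{o} limit
\begin{equation}\label{Szego}
|I|^{-1}\log\det(\Pi_IX\Pi_I)\to\cT(\log X)\qquad\text{for positive invertible }X\in\mathcal A,
\end{equation}
again uniformly in the position of $I$.

The Fuglede--Kadison determinant is defined by $\log\Det X=\lim_{\kappa\downarrow0}\frac12\cT\log(X^*X+\kappa)$. We use three standard properties \cite{FK,HS}: it is multiplicative, it is monotone in $X^*X$, and $\log\Det\me^X=\Re\cT(X)$.

We define the \emph{volume}
\[
\vol_I(X)=\Big\|\bigwedge_{k\in I}Xe_k\Big\|=\det(\Pi_IX^*X\Pi_I)^{1/2}.
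\]
It is the product of the singular values of $X:\cF_I\to L^2(\T)$. We write $\vol_I^w(X)$ for the same product when both spaces carry the norm $\|\cdot\|_w$. Singular values are always listed in \emph{increasing} order.

\begin{Lemma}\label{weights}
Let $X\in\mathcal A$ be invertible, and suppose that $X\cF_I\subset\cF_{I'}$, where $I\subset I'$ and $|I'|=|I|+2r$. Then $|\log\vol_I^w(X)-\log\vol_I(X)|\le r\osc\log w$.
\end{Lemma}

\begin{proof}
We may assume $\min w=1$. For a subspace $W\subset\cF_{I'}$, let $\rho(W)$ be the ratio of its volume elements for $\|\cdot\|_w$ and $\|\cdot\|$. Then $\vol^w_I(X)/\vol_I(X)=\rho(X\cF_I)/\rho(\cF_I)$. If $W$ has codimension $2r$, then $\rho(\cF_{I'})/\rho(W)$ is the corresponding ratio for the two quotient norms on $\cF_{I'}/W$. This ratio lies in $[1,(\max w)^{r}]$.
\end{proof}

\section{Construction of positive quasi-periodic eigenfunction}\label{sec3}

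\subsection{A criterion at one scale}

For $X=\sum b_nT^n$ with analytic coefficients, let $X_y$ have the coefficients $b_n(\theta+\mi y/2\pi)$. In the Fourier basis,
\begin{equation}\label{conj}
(X_y)_{kl}=\me^{-(k-l)y}X_{kl}.
\end{equation}
Choose $y_0>0$ such that all $a_n$ are holomorphic near $\{|\Im\theta|\le y_0/2\pi\}$. The function $|a_n(\theta+\mi y/2\pi)|^2$ is smooth, even in $y$, and positive at $y=0$. So there is $C_0>0$ such that
\begin{equation}\label{quad}
|a_n(\theta+\mi y/2\pi)|\le(1+C_0y^2/4)\,a_n(\theta),\qquad |y|\le y_0 .
\end{equation}

\begin{Proposition}\label{criterion}
Let $\omega\in\cD$. Suppose that, for some $y\in(0,y_0]$,
\begin{equation}\label{key}
\int_E^{E(1+C_0y^2)}G(\lambda)\,d\lambda\le\frac{y}{1000}.
\end{equation}
Then $H$ and $H^*$ have positive analytic eigenfunctions with eigenvalue $E$.
\end{Proposition}

The rest of this section proves the proposition. The hypothesis is the same for $H$ and $H^*$, so everything we prove for one holds for the other. It is also invariant under scaling, so we normalize $E=1$. We fix $y$ and put $\eta=y/1000$. Constants may depend on $H$, $\omega$ and $y$. For $\lambda>1$ let
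\[
\Phi(\lambda)=\log\lambda-\sum_{j\ge1}\frac{\cT(H^j)}{j\lambda^j}=\log\Det(\lambda-H),\qquad \Phi_*=\lim_{\lambda\downarrow1}\Phi(\lambda).
\]
By \eqref{Gseries}, $\Phi'=G>0$. Thus \eqref{key} says that $\Phi_*$ is finite and $\Phi(1+C_0y^2)\le\Phi_*+\eta$.

\subsection{Decay of Fourier coefficients}

\begin{Lemma}\label{volumes}
\begin{enumerate}
\item[(i)] There is $\delta_1>0$ such that, for all long enough intervals $I$ and either sign,
\[
\|X-(1-H_{\pm y})\|\le\delta_1\quad\Longrightarrow\quad\log\vol_I(X)\le|I|(\Phi_*+2\eta).
\]
\item[(ii)] For each $\delta>0$ there is $\delta_2>0$ such that, for all long enough $I$,
\[
\|X-(1+\delta-H)\|\le\delta_2\quad\Longrightarrow\quad\log\vol_I(X)\ge|I|(\Phi_*-\eta).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Put $\epsilon=C_0y^2$. Take a $\lambda$-pair with $\lambda>1$ and $(1+\epsilon/4)\lambda\le1+\epsilon/2$. By \eqref{quad}, $|H_{\pm y}f|\le(1+\epsilon/4)H|f|$. By Lemma \ref{energy}, the operator $B=w^{1/2}H_{\pm y}w^{-1/2}\in\mathcal A$ has norm at most $1+\epsilon/2$. Therefore
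\[
(1+\epsilon-B)^*(1+\epsilon-B)-(1-B)^*(1-B)=\epsilon(2+\epsilon-B-B^*)\ge0 .
\]
The properties of $\Det$ give
\[
\log\Det(1-H_{\pm y})\le\log\Det(1+\epsilon-H_{\pm y})=\log(1+\epsilon)-\sum_{j\ge1}\frac{\Re\cT(H_{\pm y}^j)}{j(1+\epsilon)^j}.
\]
By Cauchy's theorem $\cT(H^j_{\pm y})=\int h_{j,0}(\theta\pm\mi y/2\pi)\,d\theta=\cT(H^j)$. So the right side equals $\Phi(1+\epsilon)\le\Phi_*+\eta$.

Let $X_0=1-H_{\pm y}$, and fix $\kappa>0$ with $\frac12\cT\log(X_0^*X_0+\kappa)\le\Phi_*+\frac32\eta$. If $X$ is close to $X_0$, then $X^*X\le X_0^*X_0+\kappa$, and \eqref{Szego} concludes.

(ii) The operator $X_0=1+\delta-H$ is invertible, so $X^*X\ge\me^{-\eta}X_0^*X_0$ for $X$ close to $X_0$. Apply \eqref{Szego} and $\Phi(1+\delta)\ge\Phi_*$.
\end{proof}

The next lemma is Cramer's rule for a rectangular matrix. We let operators act on bounded sequences through their matrices in the Fourier basis.

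\begin{Lemma}\label{decay}
There is $N_0$ with the following property. Let $L=\sum b_nT^n$ have analytic coefficients, with $\|L_{\pm y}-(1-H_{\pm y})\|\le\delta_1$. Let $I=[k-N,k+N]$ with $N\ge N_0$, and assume
\begin{equation}\label{good}
\log\vol_I(L)\ge|I|(\Phi_*-4\eta).
\end{equation}
Let $u\in\ell^\infty(\Z)$ solve $Lu=c\,e_0$, where $c=0$ or $0\notin I$. Then
\[
|u(k)|\le\me^{-yN/2}(\|u\|_\infty+|c|).
\]
\end{Lemma}

\begin{proof}
Put $\Theta=\bigwedge_{j\in I\setminus\{k\}}Le_j$ and $\Xi_l=Le_l\wedge\Theta$. Then $\|\Xi_k\|=\vol_I(L)$, and $\Xi_l=0$ for the other $l\in I$. Define the \emph{charge} of a basis vector $\bigwedge_{j\in J}e_j$, $|J|=|I|$, to be $\sum_{j\in J}j-\sum_{j\in I}j$. Let $\Xi^{(q)}$ denote the component of charge $q$ of a vector $\Xi$.

By \eqref{conj}, replacing $L$ by $L_{\pm y}$ multiplies $\Xi_l^{(q)}$ by $\me^{\mp y(q-l+k)}$. The set $I\setminus\{k\}$ consists of two intervals of length $N$, and the norm of a wedge of decomposable vectors is at most the product of their norms. So Lemma \ref{volumes}(i) gives
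\begin{equation}\label{minors}
\|\Xi_l^{(q)}\|\le C\me^{2N(\Phi_*+2\eta)}\,\me^{-y|q-l+k|}.
\end{equation}
In the same way, $(e_0\wedge\Theta)^{(q)}$ satisfies \eqref{minors} with $l=0$.

We have $12\eta<y/10$. So by \eqref{good} and \eqref{minors} with $l=k$, the charges $|q|>N/10$ carry less than half of the norm of $\Xi_k$. Hence there is $q$ with
\[
|q|\le N/10,\qquad\|\Xi_k^{(q)}\|\ge C^{-1}N^{-1}\me^{2N(\Phi_*-4\eta)}.
\]
Take the wedge of $Lu=c\,e_0$ with $\Theta$, and keep the component of charge $q$:
\[
u(k)\,\Xi_k^{(q)}=c\,(e_0\wedge\Theta)^{(q)}-\sum_{|l-k|>N}u(l)\,\Xi_l^{(q)} .
\]
This identity holds in each coordinate, and the series converges in norm by \eqref{minors}. If $c\neq0$, then $|k|>N$. Therefore $|u(k)|\le CN\me^{12\eta N-9yN/10}(\|u\|_\infty+|c|)$, which gives the claim for large $N$.
\end{proof}

To verify \eqref{good} we compare $L$ with an invertible shift of it. Let $s_j$ be the singular values of $L$ on $\cF_I$, and let $|\kappa|\le\delta$. Those of $L+\kappa$ are at most $s_j+\delta$. Suppose that $s_j\ge\exp(-C(|I|/j)^\beta)$ for all $j\ge2$, with $\beta<1$. Then
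\[
\sum_{j\ge2}\log(1+\delta/s_j)\le|I|\int_0^1\log\big(1+\delta\me^{Cx^{-\beta}}\big)\,dx .
\]
By dominated convergence, the integral is at most $\eta$ for some $\delta\in(0,1)$ depending only on $C$, $\beta$ and $\eta$. For this $\delta$,
\begin{equation}\label{shift}
\log\vol_I(L)\ge\log\vol_I(L+\kappa)-\eta|I|-\log(1+1/s_1).
\end{equation}
The same holds for $\vol^w_I$, with the singular values taken in $\|\cdot\|_w$.

\subsection{Counting small singular values}

The constant in the following lemma does not depend on the oscillation or the regularity of the pair. This is essential.

\begin{Lemma}\label{count}
Let $H'=\sum a_n'T^n$ with $a_n'$ continuous and $a_n/2\le a_n'\le2a_n$. Let $(\phi,\psi)$ be a $\lambda$-pair for $H'$, with $\lambda\le3$. Let $s_j$ be the singular values of $\lambda-H'$ on $\cF_I$ in the norm $\|\cdot\|_w$. Then
\[
s_j\ge\exp\big(-C(|I|/j)^{3/5}\big)\qquad\text{for }2\le j\le|I|,
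\]
where $C$ depends only on $H$ and $\omega$.
\end{Lemma}

\begin{proof}
Suppose that $s_j\le\me^{-s}$, with $s$ larger than a suitable constant. We must show that $s\le C(|I|/j)^{3/5}$. There are $f_1,\dots,f_j\in\cF_I$, orthonormal for $\|\cdot\|_w$, with $\|(\lambda-H')f_i\|_w\le\me^{-s}$. Put $\bF=\phi^{-1}(f_1,\dots,f_j):\T\to\C^j$ and $\mu=\phi\psi$. Then
\begin{equation}\label{isotropic}
\int|\bF|^2\mu=j,\qquad\int|\langle\bF,v\rangle|^2\mu=1\quad\text{for every unit vector }v\in\C^j .
\end{equation}

\emph{Step 1: $\bF$ is almost constant along orbits.} Lemma \ref{energy} gives $\sum_i\int|T^{\ve_i}\bF-\bF|^2\mu\le C\me^{-s}j$. Telescope along lattice paths, using \eqref{Harnack} to translate $\mu$. For $R\ge1$ this gives
\[
\sum_{|n|\le R}\int|T^n\bF-\bF|^2\mu\le\me^{C_1R-s}j .
\]
Take $R=s/(2C_1)$. Let $Z$ be the set where $\bF\ne0$ and $|T^n\bF-\bF|\le|\bF|/10$ for all $|n|\le R$. By Chebyshev's inequality,
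\begin{equation}\label{Z}
\int_Z|\bF|^2\mu\ge0.9\,j .
\end{equation}

\emph{Step 2: the direction of $\bF$ describes a short curve.} Put $z=\me^{2\pi\mi\theta}$. After removing a common factor, $(f_1,\dots,f_j)$ becomes a vector polynomial $\mathbf p(z)$ of degree less than $|I|$ with no zeros. Let $\Gamma(\theta)=\mathbf p/|\mathbf p|$. This is a closed curve in the unit sphere of $\C^j=\R^{2j}$, and $\bF(\theta)$ is a complex multiple of $\Gamma(\theta)$.

A real linear functional of $\mathbf p$ is a real trigonometric polynomial of degree less than $|I|$. So almost every real hyperplane through the origin meets $\Gamma$ at no more than $2|I|$ values of $\theta$. A random hyperplane separates two unit vectors with probability equal to their angle divided by $\pi$. Summing over a partition of $\T$, we see that $\Gamma$ has length at most $2\pi|I|$.

\emph{Step 3: covering.} Let $\ell=C_2R^{-5/3}$, with $C_2$ so large that, by Lemma \ref{cover}, every set $\{\theta+n\cdot\omega:|n|\le R\}$ meets every arc of length $\ell$. By averaging, there is such an arc $J$ on which $\Gamma$ has length at most $2\pi|I|\ell$. Choose unit vectors $v_1,\dots,v_M$, with $M\le1+20\pi|I|\ell$, such that each point of $\Gamma(J)$ is within angle $1/10$ of one of them.

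Let $\theta\in Z$, and pick $|n|\le R$ with $\theta+n\cdot\omega\in J$. Then the complex line through $\bF(\theta)$ makes an angle at most $\arcsin(0.1)+0.1<0.21$ with the line through some $v_i$. Hence
\[
0.9\,|\bF(\theta)|^2\le\sum_{i=1}^M|\langle\bF(\theta),v_i\rangle|^2,\qquad\theta\in Z .
\]
Integrating and using \eqref{isotropic} and \eqref{Z}, we get $0.81\,j\le1+20\pi|I|\ell$. Since $j\ge2$, this forces $\ell\ge c\,j/|I|$. That is, $s\le C(|I|/j)^{3/5}$.
\end{proof}

\subsection{Supersolutions with small oscillation}

Lemma \ref{count} concerns a weighted norm, whereas Lemma \ref{decay} uses the unweighted one. To pass from one to the other we need pairs with controlled oscillation. We get them from an inequality in which the oscillation bounds itself.

\begin{Proposition}\label{gauge}
For all large $t$, the operator $H$ has a $(1+4\me^{-t})$-pair with
\[
\osc\log\phi+\osc\log\psi\le Ct^{3/2}.
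\]
\end{Proposition}

\begin{proof}
Let $a_n'$ be the Fourier partial sum of $a_n$ of order $r=\lceil Ct\rceil$, where $C$ is such that $|a_n'-a_n|\le\me^{-t}a_n$. Put
\[
H'=\sum a_n'T^n,\qquad\lambda=1+2\me^{-t},\qquad L=\lambda-H' .
\]
The spectral radius of $H'$ is at most $1+\me^{-t}$. So $\phi=L^{-1}1$ and $\psi=(L^*)^{-1}1$ form a $\lambda$-pair for $H'$, and a $(1+4\me^{-t})$-pair for $H$. Let
\[
\Omega=\max\{1,\osc\log\phi,\osc\log\psi\}<\infty .
\]
The constants below do not depend on $t$ or $\Omega$.

\emph{Step 1: the volume of $L$.} Let $s_j$ be the singular values of $L$ on $\cF_I$ in $\|\cdot\|_w$. Applying \eqref{CW} to $H'\phi=\lambda\phi-1$ gives $\min\phi\le\me^t$, so $\max\phi\le\me^{t+\Omega}$. The first integral in \eqref{identity} equals $\int(\psi+\phi)|F|^2$. Hence $s_1\ge\frac12\me^{-t-\Omega}$.

For $j\ge2$ we have Lemma \ref{count}. So the weighted form of \eqref{shift} holds with a $\delta$ independent of $t$. Take $t$ so large that $2\me^{-t}\le\delta$, that $L'=1+\delta-H'$ satisfies the hypothesis of Lemma \ref{volumes}(ii), and that $\|L_{\pm y}-(1-H_{\pm y})\|\le\delta_1$.

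Both $L$ and $L'$ enlarge Fourier supports by at most $r$ on each side. Using Lemma \ref{weights} twice, we get, for long $I$,
\begin{align*}
\log\vol_I(L)&\ge\log\vol^w_I(L)-2r\Omega\\
&\ge\log\vol_I^w(L')-\eta|I|-Ct\Omega\\
&\ge\log\vol_I(L')-\eta|I|-Ct\Omega\ \ge\ |I|(\Phi_*-2\eta)-Ct\Omega .
\end{align*}
Thus \eqref{good} holds for every interval of length at least $M=\lceil C_3t\Omega\rceil$, with $C_3$ large.

\emph{Step 2: the derivative of $\phi$.} The Fourier coefficients of $\phi$ solve $L\hat\phi=e_0$. Since $\phi\ge1/3$, we have $\|\hat\phi\|_\infty=\hat\phi(0)\ge1/3$. Lemma \ref{decay} with $N=|k|-1$ gives
\[
|\hat\phi(k)|\le C\me^{-y|k|/2}\max\phi\qquad\text{for }|k|>M .
\]
So the part of $\phi$ with frequencies $|k|>M$ has $C^1$ norm at most $C\max\phi$. Bernstein's inequality for the remaining part gives $\|\phi'\|_\infty\le CM\max\phi$.

\emph{Step 3: the oscillation.} By Step 2, $\phi\ge\frac12\max\phi$ on an arc of length $c/M$. By Lemma \ref{cover}, every $\theta$ is moved into this arc by some $n\cdot\omega$ with $|n|\le CM^{3/5}$. So \eqref{Harnack} gives $\osc\log\phi\le CM^{3/5}$. The same argument for $H^*$ bounds $\osc\log\psi$. Therefore $\Omega\le C(t\Omega)^{3/5}$, which means $\Omega\le Ct^{3/2}$.
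\end{proof}

\begin{Corollary}\label{flat}
Let $\sigma_j(I)$ be the unweighted singular values of $1-H$ on $\cF_I$. Then
\[
\sigma_j(I)\ge\exp\big(-C(|I|/j)^{9/10}\big)\qquad\text{for }2\le j\le|I| .
\]
\end{Corollary}

\begin{proof}
Let $t=C'(|I|/j)^{3/5}$, and take the pair of Proposition \ref{gauge}. If $C'$ is large, Lemma \ref{count} shows that the $j$-th weighted singular value of $1+4\me^{-t}-H$ is at least $5\me^{-t}$. That of $1-H$ is then at least $\me^{-t}$. By the min-max principle,
\[
\sigma_j(I)\ge\exp\big(-t-\tfrac12\osc\log w\big)\ge\exp(-Ct^{3/2}).\qedhere
\]
\end{proof}

\subsection{Positive analytic eigenfunction}

\begin{proof}[Proof of Proposition \ref{criterion}]
We start from an eigenmeasure. For $\lambda>1$, the maximum of $\psi_\lambda=(\lambda-H^*)^{-1}1$ equals the norm of $(\lambda-H^*)^{-1}$ on $C(\T)$, so it is at least $1/(\lambda-1)$. Let it be attained at $\theta_\lambda$. The functionals
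\[
f\mapsto\big((\lambda-H^*)^{-1}f\big)(\theta_\lambda)\big/\psi_\lambda(\theta_\lambda)
\]
are probability measures. Any weak limit $\nu$ as $\lambda\downarrow1$ satisfies $\int H^*f\,d\nu=\int f\,d\nu$ for all $f\in C(\T)$. Its Fourier coefficients $u=\hat\nu$ therefore satisfy
\[
(1-H)u=0,\qquad\|u\|_\infty=u(0)=1 .
\]

Call an interval $I$ \emph{resonant} if $\sigma_1(I)<\me^{-\eta|I|}$. By Corollary \ref{flat}, \eqref{shift} applies to $L=1-H$ with $\beta=9/10$. Together with Lemma \ref{volumes}(ii), it shows that every long non-resonant interval satisfies \eqref{good}.

Let $|k|$ be large and $N=\lfloor|k|/3\rfloor$. The interval $[-N,N]$ is resonant, since otherwise Lemma \ref{decay} would give $|u(0)|<1$. Suppose that $[k-N,k+N]$ is resonant too. The two intervals are disjoint, and they lie in an interval $\tilde I$ of length at most $2|k|$. So $\cF_{\tilde I}$ contains two orthonormal functions with $\|(1-H)f\|\le\me^{-2\eta N}$. This gives
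\[
\sigma_2(\tilde I)\le\sqrt2\,\me^{-2\eta N},
\]
which contradicts the bound $\sigma_2(\tilde I)\ge\exp(-C|k|^{9/10})$ of Corollary \ref{flat}.

Hence $[k-N,k+N]$ is not resonant, and Lemma \ref{decay} yields $|u(k)|\le\me^{-yN/2}$. So $\nu$ has an analytic density $P\ge0$, and $HP=P$. If $P$ vanished at one point, the equation would make it vanish on a dense orbit. Thus $P>0$. The same proof applies to $H^*$.
\end{proof}

\section{Ground state of the non-self-adjoint operator}\label{sec4}

Let $\Delta\le0$ denote the nearest neighbour Laplacian on $\Z^d$.

\begin{proof}[Proof of Theorem \ref{Main3}]
Condition (c) gives \eqref{key} for small $y$, so it implies (a). Clearly (a) implies (b).

Assume (b), and let $p$ and $p_*$ be the two eigenfunctions. Both eigenvalues equal $E$. Fix $m$ and $0<\epsilon<1/2$, and write $(E+\epsilon-\cL_\theta)^{-1}\delta_m=pF$. Since $p$ and $p_*$ are uniformly positive, the lattice form of \eqref{identity} extends to $F\in\ell^2$. It gives
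\[
c\,\langle(\epsilon-\Delta)F,F\rangle\le F(m)\le\big\langle(\epsilon-\Delta)^{-1}\delta_0,\delta_0\big\rangle^{1/2}\langle(\epsilon-\Delta)F,F\rangle^{1/2}.
\]
As $d\ge2$, it follows that $F(m)\le C\log(1/\epsilon)$. So all diagonal entries of $(E+\epsilon-\cL_\theta)^{-1}$ are at most $C\log(1/\epsilon)$. The orbit of $\theta$ is dense, and hence $G(E+\epsilon)\le C\log(1/\epsilon)$. This proves (c).

It remains to prove simplicity. Let $u$ be a real almost periodic solution and put $F=u/p$. Then $F(m)$ is an average of the values $F(m+n)$, $n\in S$, with weights bounded below. If $F(m_j)\to\sup F$, it follows that $F(m_j+n)\to\sup F$ for every $n\in\Z^d$. By almost periodicity, a subsequence of the translates $F(m_j+\cdot)$ converges uniformly to $\sup F$. So $F$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
If $g\notin K$, the series \eqref{Gseries} converges at $\lambda=E(g)$. So $G(E(g)+\epsilon)$ stays bounded as $\epsilon\downarrow0$, and Theorem \ref{Main3} applies.
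\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Since $\cL_g^*=\cL_{-g}$, the convex function $E$ is even, and $E(0)=\min E$. Also
\begin{equation}\label{GN}
G(E(0)+\epsilon)=\int_0^\infty\frac{\cN(x)}{(x+\epsilon)^2}\,dx .
\end{equation}
So (iii) implies (i), by Theorems \ref{Main1} and \ref{Main3}. Clearly (i) implies (ii).

Assume (ii), so that $E'=E(g)$. The sequence $U(m)=\me^{g\cdot m}p(m)$ solves $\cL_{0,\theta}U=E(g)U$. For finitely supported $F$, the lattice form of \eqref{identity} with $\phi=\psi=U$ gives
\begin{equation}\label{form}
\begin{gathered}
\big\langle(E(g)-\cL_{0,\theta})UF,UF\big\rangle\asymp\sum_{m,i}\me^{2g\cdot m}|F(m+\ve_i)-F(m)|^2,\\
\|UF\|^2\asymp\sum_m\me^{2g\cdot m}|F(m)|^2 .
\end{gathered}
\end{equation}

Suppose $g_i\ne0$ for some $i$. Translation by $\ve_i$ multiplies the norm of $\ell^2(\me^{2g\cdot m})$ by $\me^{-g_i}\ne1$. By the triangle inequality, the quadratic form in \eqref{form} is then at least $c\|UF\|^2$. Hence $E(0)\le E(g)-c$.

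Suppose $g=0$. Then \eqref{form} and the min-max principle on large cubes give $\cN_0(c\epsilon)\le\cN(\epsilon)\le\cN_0(C\epsilon)$, as in \cite{KS}. Here $\cN_0$ is the integrated density of states of $-\Delta$. Thus $\cN(\epsilon)\asymp\epsilon^{d/2}$, which is $o(\sqrt\epsilon)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
(1) By \eqref{CW} with $f=1$,
\[
E(g)\ge2\sum_i\cosh g_i+\min V>2d+\max V\ge E(0).
\]

(2) Take $a_0=2+V$ and $\epsilon_0\le1$. Then $y_0$ and $C_0$ in \eqref{quad} can be chosen to depend only on $h$, and $E(0)\le2d+3$. We claim that, with $C$ depending only on $d$,
\begin{equation}\label{Nbounds}
\cN(x)\le C(x+\epsilon_0)\quad(x>0),\qquad\cN(x)\le C|\log x|^{-2}\quad(0<x<1/2).
\end{equation}
The first bound follows from $E(0)-\cL_{0,\theta}\ge-\Delta-2\epsilon_0$.

For the second, use the lattice form of \eqref{identity} with $\phi=\psi=(\lambda-\cL_{0,\theta})^{-1}1$. Suppose $f$ vanishes on $R\Z^d$. Summing along paths inside each cube of side $R$ and using \eqref{Harnack}, we get $\langle(\lambda-\cL_{0,\theta})f,f\rangle\ge\me^{-CR}\|f\|^2$. Let $\lambda\downarrow E(0)$. The constraint on $f$ has density $R^{-d}$, so $\cN(x)\le R^{-d}$ for $x<\me^{-CR}$. This proves \eqref{Nbounds}.

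Put $\epsilon=(2d+3)C_0y^2$. By \eqref{GN}, the left side of \eqref{key} at $g=0$ is at most
\[
\int_0^\infty\frac{\epsilon\,\cN(x)}{x(x+\epsilon)}\,dx .
\]
Bound $\cN$ by the minimum of $1$ and the two estimates \eqref{Nbounds}. By dominated convergence, the resulting integral tends, as $\epsilon_0\to0$, to a number at most $C\epsilon\log(1/\epsilon)$. So \eqref{key} holds if we choose first $y$ and then $\epsilon_0$ small, depending only on $d$ and $h$. This gives the ground state at $g=0$. Condition (c) of Theorem \ref{Main3} is the same for all $g\in K$, and Theorem \ref{Main1} covers all other $g$.
\end{proof}

\section{Effective Hamiltonian and averaging}\label{sec5}

Let $P$ and $P_*$ be the analytic eigenfunctions of $H$ and $H^*$, normalized so that $\varrho=PP_*$ has integral $1$. Put
\[
q_n=a_n\frac{T^nP}{P},\qquad\nabla_n=T^n-1,\qquad Q=P^{-1}(H-E)P=\sum_{n\in S}q_n\nabla_n .
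\]
Then $Q=E(\mathcal M-1)$, where $\mathcal M$ is a Markov operator with smooth positive transition probabilities and invariant density $\varrho$. Once the cell problem is solved, the arguments are those of classical homogenization \cite{BLP,Kozlov}.

\begin{Lemma}\label{cell}
If $f\in C^\infty(\T,\R)$ and $\int f\varrho=0$, then $-Q\chi=f$ has a solution $\chi\in C^\infty(\T,\R)$.
\end{Lemma}

\begin{proof}
Let $\chi_\kappa=(\kappa-Q)^{-1}f$ for $\kappa>0$. Expanding $\mathcal M^j$ over paths gives $\|\mathcal M^jf\|_{C^s}\le C_sj^s$, so $\chi_\kappa$ is smooth. Also $\int\chi_\kappa\varrho=0$.

Write $\|\cdot\|_s$ for the Sobolev norm of order $s$, and put $D_s(u)^2=\sum_i\|\nabla_{\ve_i}u\|_s^2$. By \eqref{DC} and Lemma \ref{energy},
\[
\|u-\hat u(0)\|_{s-3/5}\le CD_s(u),\qquad c\,D_0(u)^2\le\int\varrho\,u\,(\kappa-Q)u .
\]
Taking $u=\chi_\kappa$ and using $\int f\varrho=0$, we get $D_0(\chi_\kappa)\le C$. For an integer $s\ge1$,
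\[
(\kappa-Q)\partial^s\chi_\kappa=\partial^sf+\sum_{n\in S}\sum_{i=1}^s\binom si(\partial^iq_n)\,\partial^{s-i}\nabla_n\chi_\kappa .
\]
The right side has $\|\cdot\|_{3/5}$ norm at most $C(1+D_{s-2/5}(\chi_\kappa))$. Taking $u=\partial^s\chi_\kappa$ therefore gives
\[
D_s(\chi_\kappa)\le C\big(1+D_{s-2/5}(\chi_\kappa)\big).
\]
By interpolation, $D_s(\chi_\kappa)\le C_s$ uniformly in $\kappa$. Since $\int\chi_\kappa\varrho=0$, the family $\chi_\kappa$ is bounded in every Sobolev space. Let $\kappa\to0$ along a subsequence.
\end{proof}

Put $v=\int\varrho\sum_nnq_n$. By Lemma \ref{cell} there is a smooth $\chi:\T\to\R^d$ such that the vectors $Y_n=n+\nabla_n\chi$ satisfy $\sum_nq_nY_n=v$. Put $A=\int\varrho\sum_nq_nY_n\otimes Y_n$. Again by Lemma \ref{cell}, there is a smooth matrix function $\chi_2$ with
\begin{equation}\label{second}
\sum_nq_nY_n\otimes Y_n+Q\chi_2=A .
\end{equation}
If $\xi\cdot A\xi=0$, then $\xi\cdot Y_{\ve_i}\equiv0$ for each $i$. Integrating over $\T$ gives $\xi_i=0$. So $A$ is positive definite.

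\begin{proof}[Proof of Theorem \ref{App1}]
Let $H^\xi=\sum\me^{\xi\cdot n}a_nT^n$ and $f=P\exp(\xi\cdot\chi+\frac12\xi\cdot\chi_2\xi)$. By \eqref{second},
\[
\frac{H^\xi f}{f}-E=\sum_nq_n\Big(\me^{\xi\cdot Y_n+\frac12\xi\cdot(\nabla_n\chi_2)\xi}-1\Big)=v\cdot\xi+\tfrac12\xi\cdot A\xi+O(|\xi|^3),
\]
uniformly on $\T$. Now \eqref{CW} gives the expansion. The other claims follow from Theorem \ref{Main1} and the convexity of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{App2}]
We evaluate functions on $\T$ at $\theta+m\cdot\omega$, and let $Q$ and $\mathcal M$ act on $\ell^\infty(\Z^d)$ accordingly. The function $W=\me^{-Et/\epsilon^2}u_\epsilon/p$ solves $\partial_tW=\epsilon^{-2}QW$, and $\me^{sQ}$ is a contraction.

Put $c_0=\int P_*$, and use Lemma \ref{cell} to write $1/P=c_0+Q\chi_0$. Then
\[
W(0,\cdot)=c_0\,\varphi(\epsilon\,\cdot)+Q\big(\varphi(\epsilon\,\cdot)\chi_0\big)+O(\epsilon).
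\]
Let $\pi_j$ be the Poisson weights with mean $Es$, and $\pi_{-1}=0$. Then $Q\me^{sQ}=E\sum_j(\pi_{j-1}-\pi_j)\mathcal M^j$ has norm at most $C/\sqrt s$. So the last two terms of $W(0,\cdot)$ contribute $O(\epsilon/\sqrt t+\epsilon)$ at time $t$.

For the first term, put $z=\epsilon m+vt/\epsilon$ and
\[
U(t,m)=u_0(t,z+\epsilon\chi)+\tfrac12\epsilon^2\tr\big(\chi_2D^2u_0(t,z)\big).
\]
By Taylor's formula and \eqref{second}, both $\partial_tU$ and $\epsilon^{-2}QU$ equal
\[
\epsilon^{-1}v\cdot Du_0(t,z+\epsilon\chi)+\tfrac12\tr\big(AD^2u_0(t,z)\big)+O(\epsilon).
\]
Also $U=u_0(t,z)+O(\epsilon)$. Duhamel's formula now gives $\me^{tQ/\epsilon^2}\varphi(\epsilon\,\cdot)=u_0(t,z)+O(\epsilon)$ for $t\le t_0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{cover}}

It suffices to treat small $\ell$. Fix $\kappa>1$ with $\kappa\tau<3/5$, and a large integer $s$. Take a smooth $\zeta\ge0$ supported in $J$, with $\hat\zeta(0)=1$ and $|\hat\zeta(k)|\le C_s(1+\ell|k|)^{-s}$. Let $R=\lceil\ell^{-3/5}\rceil$, and let $\nu$ be the $s$-fold convolution of the uniform probability measure on $\{1,\dots,R\}^d$. By \eqref{DC}, for $k\neq0$,
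\[
\Big|\sum_n\nu(n)\me^{2\pi\mi k\,n\cdot\omega}\Big|\le\min\big\{1,(C|k|^\tau/R)^s\big\}.
\]
Expand $\zeta$ in a Fourier series and split the sum at $|k|=\ell^{-\kappa}$. This gives
\[
\Big|\sum_n\nu(n)\zeta(\theta+n\cdot\omega)-1\Big|\le C_s\,\ell^{-\kappa}\big(\ell^{(3/5-\kappa\tau)s}+\ell^{(\kappa-1)s}\big).
\]
For $s$ large and $\ell$ small, the right side is less than $1$. So $\zeta(\theta+n\cdot\omega)>0$ for some $n$ in the support of $\nu$, and such an $n$ satisfies $|n|\le C\ell^{-3/5}$. \qed

\end{document}
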